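# Long-time expansion of quantum gases into a vacuum: Stability and breakdown of the self-similar blast

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Euler equations of a zero-temperature quantum gas with specific enthalpy $\rho^\delta$ were recently found to have self-similar solutions in one and two dimensions, in which a shock advances into the vacuum as $t^b$. Their role as long-time limits was inferred from simulations. We study this question analytically and find two regimes, separated by $d\delta=2$ in $d$ dimensions. For $d\delta<2$ we prove that the scaling solution, with $b=2/(2+d\delta)$, attracts all nearby smooth flows, without any symmetry assumption. In one dimension we also bound the size of a general cloud, and prove convergence for a class of far-from-equilibrium states by mapping the gas onto a run-and-tumble particle. For $d\delta>2$ the law $t^b$ fails. In one dimension we prove that every localized cloud then spreads as $t^{1/2}$ and that all its mass collects at the fronts. Under a one-sided bound on the velocity gradient, the exponent is $\max(b,1/2)$ for every $d$ and $\delta$.

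## I. Introduction

Release from a trap is a basic probe of cold atomic gases, and at zero temperature it is naturally described by Euler hydrodynamics. Mukherjee, Dhar, Kulkarni and Ray [1] studied this expansion as a counterpart of the classical blast problem [2]. For irrotational flow with specific enthalpy $\rho^\delta$, their equations are

$$
\partial_t\rho+\nabla\cdot(\rho\mathbf v)=0,\qquad \partial_t\phi+\tfrac12|\mathbf v|^2+\rho^\delta=0,\qquad \mathbf v=\nabla\phi. \tag{1}
$$

By a solution we mean a weak solution of mass $M>0$ in which, on finite time intervals, $\rho\ge0$ is bounded, $\phi$ is Lipschitz, and both vanish outside a bounded set. We write $R(t)$ for the radius of the smallest ball containing their support. Behind a front with speed $U$ and outward normal $\hat{\mathbf n}$, Eq. (1) gives the jump conditions of Ref. [1]:

$$
\phi=0,\qquad \mathbf v=U\hat{\mathbf n},\qquad \rho^\delta=U^2/2. \tag{2}
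$$

Put $b=2/(2+d\delta)$ and $\kappa=2b-1$. For $d\delta\le2$, substitution shows that

$$
\phi_*=\frac{b\,(|\mathbf x|^2-R_*^2)}{2t},\qquad \rho_*^\delta=\frac{b}{2t^2}\left[\kappa R_*^2+(1-b)|\mathbf x|^2\right],\qquad |\mathbf x|<R_*=\xi_ft^b, \tag{3}
$$

is a solution, with $\xi_f$ fixed by $M$. Reference [1] derived it for $d=1$, $\delta<2$ and for $d=2$, $\delta<1$, and observed convergence to it numerically for symmetric data. Higher dimensions and asymmetric clouds were left open. We know of no proof of convergence, and of no description of the range $d\delta>2$.

We prove five results.

1. For $d=1$ and $\delta<2$, a cloud released at rest obeys $R\le Ct^b$, whatever shocks form inside it. The bound is sharp for every such cloud when $\delta\ge1$.
2. For $d=1$ and $\delta<2$, all compression-free states converge to Eq. (3) at a power-law rate. This includes release from a box.
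3. For $d=1$ and $\delta>2$, every cloud spreads as $t^{1/2}$ and its interior empties.
4. For any $d$ with $d\delta<2$, Eq. (3) is nonlinearly asymptotically stable.
5. Under an additional one-sided gradient bound, the exponent is $\max(b,1/2)$ for all $d$ and $\delta$.

The conditions (2) conserve velocity rather than momentum. They are selected by the dissipative term $\nu\nabla^2\mathbf v$ used in Ref. [1], and all our statements concern this model. Momentum-conserving expansion is instead ballistic [3,4], as in the rarefaction waves recently observed in a Fermi gas [5].

Existence theory for the one-dimensional system was developed by DiPerna [6] and Lu [7], and related equations describe deposition models [8]. Our entropies are of the kinetic type introduced in Refs. [7,9]. We also use the classical hodograph method, Kac's interpretation of the telegraph equation [10], a partial hodograph transformation in the spirit of Ref. [11], energy methods for damped waves [12], and the $L^1$ method of Lin and Tadmor [13].

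Two elementary facts recur. First, if bounded fields obey $\partial_t\eta+\nabla\cdot\mathbf j\le0$, then every Lipschitz weight $\Psi\ge0$ satisfies

$$
\frac{d}{dt}\int\Psi\eta\le\int\left(\eta\,\partial_t\Psi+\mathbf j\cdot\nabla\Psi\right). \tag{4}
$$

For a conservation law this is an equality, for either sign of $\Psi$. It follows by mollifying $\Psi$, which may itself depend on the solution.

Second, the inequality $\partial_t\phi+|\nabla\phi|^2/2\le0$ survives mollification. Integrating it along straight lines gives, for $t>T$,

$$
\phi(\mathbf x,t)\le\Phi_T(\mathbf x,t):=\min_{\mathbf y}\left[\phi(\mathbf y,T)+\frac{|\mathbf x-\mathbf y|^2}{2(t-T)}\right],\qquad R(t)\ge\sqrt{2A(T)(t-T)}. \tag{5}
$$

Here $A(t)=-\min\phi(\cdot,t)$ is nondecreasing, and $\Phi_T$ is the Hopf–Lax solution of the pressureless equation. A gas released at rest has $A(T)>0$, so it cannot spread more slowly than $t^{1/2}$. This already excludes the law $t^b$ whenever $d\delta>2$.

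Section II treats one dimension and Sec. III treats arbitrary dimension. Section IV summarizes the results and what remains open. Appendix A contains the energy estimates. Throughout, $c$ and $C$ denote positive constants independent of time.

## II. Free evolution in one dimension

We use the variables

$$
s=\frac{2\rho^{\delta/2}}{\sqrt\delta},\qquad r_\pm=v\pm s,\qquad m=\int_{-\infty}^x\rho\,dx',\qquad q=\sqrt{\frac\delta2},\qquad \gamma=\frac{2+\delta}{2\delta}.
$$

The front condition becomes $v=\pm qs$. Functions $\eta(v,s)$ and $j(v,s)$ form an entropy pair if

$$
j_v=v\eta_v+\tfrac\delta2s\eta_s,\qquad j_s=v\eta_s+\tfrac\delta2s\eta_v. \tag{6}
$$

These relations imply $\eta_{\rho\rho}=s'(\rho)^2\eta_{vv}$. Thus $\eta$ is convex in $(\rho,v)$ exactly when $\eta_{vv}\ge|\eta_{vs}|$.

An *entropy solution* obeys $\partial_t\eta+\partial_xj\le0$, from the initial time onward, for all convex pairs. Any bounded almost-everywhere inviscid limit of the regularized equations of Ref. [1], with equal diffusion constants, has this property. The property is preserved by reflections and Galilean boosts.

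### A. Size of a general cloud for $\delta<2$

**Result 1.** Let $0<\delta<2$ and consider an entropy solution released at rest. Suppose that at almost every time $\rho$ and $v$ have limits at the right edge of the gas, taken from inside. This holds for any flow that is piecewise smooth or of bounded variation. Then

$$
R(t)\le C_\delta\left[R(0)+M^{1-b}t^b\right]. \tag{7}
$$

If $\delta\ge1$, then also $R(t)\ge ct^b$ at late times.

The proof uses an entropy that is present only in dilute gas and can enter the cloud only slowly. For $k\ge0$ and $v+k>s$, set

$$
Q=(v+k)^2-s^2,\qquad \eta=\int_s^{v+k}(p^2-s^2)^{\gamma-1}dp,\qquad j=v\eta-\frac{\delta}{4\gamma}Q^\gamma. \tag{8}
$$

Set $Q=\eta=j=0$ otherwise. We have $\eta_v=Q^{\gamma-1}$, and homogeneity gives $(v+k)\eta_v+s\eta_s=2\eta/\delta$. These two identities yield Eq. (6). Since $\gamma>1$, the function $\eta$ is $C^1$ across $v+k=s$ and obeys $\eta_{vv}\ge|\eta_{vs}|$. It is therefore convex.

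For $k=0$, $\eta$ vanishes initially and hence at all times. With the reflected statement this gives $|v|\le s$. Thus $v$ vanishes in the vacuum, the interval $\{0<m<M\}$ has length $2R$, and $\int v\,dx=0$ over it.

For a weight $F(m)$, the right side of Eq. (4) equals $\int F'(m)(j-v\eta)\,dm$. Apply this first to the conserved pair $(v,\,v^2/2+\rho^\delta)$ with $F=\min[1,(M-m)/\epsilon]$. As $\epsilon\to0$, we find $v^2=q^2s^2$ at the right edge for almost every $t$. At that edge, therefore,

$$
Q\le\max_s\left[(qs+k)^2-s^2\right]=\frac{k^2}{1-q^2}.
$$

Now use the pair (8) with $F=\min[1,m/\epsilon,(M-m)/\epsilon]$. The left edge contributes a nonpositive term. Initially $\eta\le\delta k^{2/\delta}/2$, so the limit $\epsilon\to0$ gives

$$
\int_{0<m<M}\eta\,dx\le C_\delta k^{2/\delta}\left[R(0)+kt\right].
$$

By Jensen's inequality, the left side is at least $2R$ times the value of $\eta$ at $\rho=M/(2R)$, $v=0$. Choose $k$ to be twice the value of $s$ at this density. That value of $\eta$ is then $c_\delta k^{2/\delta}$, and

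$$
R\le C_\delta\left[R(0)+t(M/R)^{\delta/2}\right].
$$

This implies Eq. (7).

For the lower bound, note that $-\phi(x,T)\ge\int_0^T\rho^\delta dt$. In particular, at earlier times the gas lies within the support of $\phi(\cdot,T)$. If $\delta\ge1$, Jensen's inequality gives $A(T)\ge T[M/(2R(T))]^\delta$. Equations (5) and (7) then yield $R(2T)\ge cT^{1-b\delta/2}=cT^b$.

### B. Convergence to the scaling form for $\delta<2$

In the mass coordinate, a flow without interior shocks obeys

$$
\partial_tr_\pm\pm Z\,\partial_mr_\pm=0,\qquad r_-=-\sigma r_+\ \text{ at }m=M,\qquad r_+=-\sigma r_-\ \text{ at }m=0, \tag{9}
$$

where $Z=\sqrt\delta\,\rho^{1+\delta/2}\propto s^{2\gamma}$ and $\sigma=(1-q)/(1+q)\in(0,1)$.

Call a state *expansive* if $\rho>0$ on $[0,M]$, the boundary conditions hold, and $r_\pm$ are Lipschitz and nondecreasing in $m$. No symmetry or closeness to Eq. (3) is required. A uniform gas released from a box is expansive at small positive times, because each edge emits a rarefaction fan joined to the front by a constant state.

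**Result 2.** Every expansive state evolves for all time with the two fronts as its only shocks. At equal $m$ and $t$, uniformly in $m$,

$$
\left|\frac{\rho}{\rho_*}-1\right|+\frac{|v-v_*|}{t^{b-1}}+\frac{|x-x_*|}{t^b}=O(t^{-\omega}),\qquad \omega=\tfrac12(1-q)\sigma^{2\gamma}. \tag{10}
$$

We do not claim that this rate is optimal.

*Global existence.* First take $C^1$ data compatible with the boundary conditions, with $a_\pm=\partial_mr_\pm>0$. Equation (9) gives

$$
(\partial_t\pm Z\partial_m)a_\pm=\tfrac12Z'(s)\,a_\pm(a_\mp-a_\pm). \tag{11}
$$

At each boundary, the reflected $a$ is $\sigma$ times the incident one. Hence $a_\pm$ remain positive and never exceed their common initial maximum. The quantity $\max|r_\pm|$ cannot increase, and $\partial_t(1/\rho)=(a_++a_-)/2$ keeps $\rho$ away from zero at finite times. A local $C^1$ solution continues as long as such bounds hold [14], so the solution is global.

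Monotonicity and the boundary conditions give $r_+>0>r_-$. They also show that all values of $r_+$ and $|r_-|$ at a given time lie within a factor $\sigma^{-2}$ of one another. Each time all characteristics have been reflected, $\max|r_\pm|$ falls by at least a factor $\sigma$. Thus $s\to0$. The time needed to reach any given level is bounded in terms of that level, $M$, $\delta$ and the initial maximum of $s$.

The constants below depend only on $M$, $\delta$ and the initial extremes of $s$ and $x$. General expansive data therefore follow by approximation and the Arzelà–Ascoli theorem.

*Mapping to a run-and-tumble particle.* From Eq. (9),

$$
dm=\frac{dr_+}{2a_+}+\frac{dr_-}{2a_-},\qquad Z\,dt=-\frac{dr_+}{2a_+}+\frac{dr_-}{2a_-}. \tag{12}
$$

At fixed $m$, $s$ decreases strictly in time. On each level curve of $s$ below its initial minimum, $v$ increases strictly from $-qs$ to $qs$. We may therefore use $\zeta=v/s\in[-q,q]$ and $\theta=-\ln s$ as coordinates there.

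Along a curve of constant $r_\pm$ we have $ds/dt=-Za_\mp$. Equation (11) then becomes linear:

$$
-\frac{d}{ds}\frac1{a_\pm}=\frac\gamma s\left(\frac1{a_\mp}-\frac1{a_\pm}\right).
$$

For $P_\pm=s/(2Ma_\pm)$, this equation and the boundary conditions read

$$
\partial_\theta P_\pm+\partial_\zeta\left[(\zeta\pm1)P_\pm\right]=\gamma(P_\mp-P_\pm),\qquad (1+\zeta)P_+=(1-\zeta)P_-\ \text{ at }|\zeta|=q. \tag{13}
$$

Equation (12) becomes

$$
\partial_\zeta m=M(P_++P_-),\qquad Z\partial_\zeta t=M(P_--P_+),\qquad Z\partial_\theta t=M\left[(1+\zeta)P_++(1-\zeta)P_-\right]. \tag{14}
$$

In particular, $\int(P_++P_-)\,d\zeta=1$. Equation (13) is the master equation of a particle with velocity $\zeta\pm1$ whose sign flips at rate $\gamma$, and which reflects at the walls $\zeta=\pm q$. The scaling solution corresponds to a stationary distribution $P^*$.

*Relaxation.* Without tumbles, the particle completes a round trip in time $\Theta=2\ln(1/\sigma)$. Label its state by the elapsed time $\varphi$ on this circle. A tumble acts as an orientation-reversing map $H$ of the circle, with $|H'|\le1/\sigma$.

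Consider histories of duration $\Theta$ with exactly one tumble, at time $\theta_1$. They have probability density $\gamma e^{-\gamma\Theta}$ in $\theta_1$ and end at $H(\varphi+\theta_1)+\Theta-\theta_1$. As $\theta_1$ runs over $[0,\Theta]$, this endpoint winds twice around the circle, at speed at most $1+1/\sigma=2/(1-q)$.

The transition probability from any starting point therefore dominates the constant density $\gamma(1-q)\sigma^{2\gamma}=2\gamma\omega$. This common part cancels in the difference of two distributions. Their $L^1$ distance thus contracts by a factor $1-2\gamma\omega\Theta$ in each period, which is Doeblin's argument. Hence

$$
\|P-P^*\|_{L^1}\le Cs^{2\gamma\omega}.
$$

*Return to physical variables.* Integrate the first two relations of Eq. (14) in $\zeta$. Average the third over $\zeta$ and integrate it in $\theta$. At equal $(\zeta,\theta)$ we obtain

$$
m-m_*=O(s^{2\gamma\omega}),\qquad t-t_*=O(s^{2\gamma\omega-2\gamma}).
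$$

By Eq. (3), $t_*\propto s^{-2\gamma}(1-\zeta^2)^{-\gamma}$, and $m_*$ is a smooth function of $\zeta$ with positive derivative. The map $(\zeta,\theta)\mapsto(m_*,\ln t_*)$ therefore has a Lipschitz inverse. At equal $(m,t)$, the two solutions then have values of $\zeta$ and $\theta$ that differ by $O(t^{-\omega})$. This gives the density and velocity bounds in Eq. (10). The position bound follows from $\partial_tx=v$, since $\omega<b$.

### C. Hollow expansion for $\delta>2$

At $\delta=2$, the fields $r_\pm$ obey independent Burgers equations. For release at rest, their classical N-wave asymptotics [15] give Eq. (3). For $\delta>2$, bounded data have global entropy solutions [7], and their behavior is different.

**Result 3.** Let $\delta>2$ and consider any entropy solution initially supported in $[-L,L]$. Then $A(t)\to A_\infty\in(0,\infty)$. With $y_f=\sqrt{2A_\infty}$, the edges of the support lie at $\pm y_f\sqrt t\,[1+o(1)]$, and

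$$
\sqrt t\,v(y\sqrt t,t)\longrightarrow\begin{cases}y,&|y|<y_f,\\0,&|y|>y_f,\end{cases} \tag{15}
$$

uniformly away from $|y|=y_f$. For every $y_1<y_f$, the mass in $|x|<y_1\sqrt t$ tends to zero.

*Entropies.* Now $\gamma<1$. Let $V=v+s\zeta$, where $\zeta$ is random on $[-1,1]$ with density proportional to $(1-\zeta^2)^{-\gamma}$. For convex $g$ and $G'(p)=pg'(p)$, set

$$
\eta=\langle g(V)\rangle,\qquad j=\left\langle G(V)+\left(\tfrac\delta2-1\right)(V-v)g(V)\right\rangle. \tag{16}
$$

Integration by parts gives $(\delta-2)\langle\zeta g\rangle=\delta s\langle(1-\zeta^2)g'\rangle$, and Eq. (6) follows. Convexity holds because $\langle g''\rangle\ge|\langle\zeta g''\rangle|$.

For $g(p)=(p-k)_+$, with $\chi(p)=\mathrm{Prob}(V>p)$, the pair is

$$
\eta_k=\int_k^\infty\chi\,dp,\qquad j_k=\int_k^\infty\chi\lambda\,dp,\qquad \lambda(p)=p+\left(\tfrac\delta2-1\right)\langle V-v\mid V>p\rangle.
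$$

The function $\lambda(p)-p$ is nondecreasing and lies between $0$ and $(\delta/2-1)s$. Thus $j_k\ge k\eta_k$. Also, $\eta_k=0$ exactly when $r_+\le k$. The reflected pair $\tilde\eta_k=\langle(k-V)_+\rangle$ has $\tilde j_k\le k\tilde\eta_k$.

*Step 1: the potential is bounded.* For $k>0$, apply Eq. (4) to $\eta_k$ with the weight $(kt-L-x)_+$. The weighted integral vanishes initially and cannot increase. This and its reflection give

$$
r_+\le\frac{(x+L)_+}{t},\qquad r_-\ge-\frac{(L-x)_+}{t}. \tag{17}
$$

In particular, $v\ge r_-\ge0$ for $x>L$, and $v\le0$ for $x<-L$. So $\phi\le0$ outside $[-L,L]$, and its minimum is attained inside that interval.

On $[-L,L]$ we have $\partial_x\phi=O(t^{-1})$ and $\partial_t\phi=O(t^{-2})$. Hence $\phi$ decreases uniformly there to a constant $-A_\infty$, and $\phi\ge-A_\infty$ everywhere. If $A_\infty=0$, no gas could leave $[-L,L]$. That is impossible, since $\rho\to0$ on this interval.

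*Step 2: decay.* Where $r_-\ge0$, we have $\eta_0=\partial_x\phi$ and $j_0=-\partial_t\phi$, using $\langle\zeta^2\rangle=\delta/(2\delta-2)$. For $k>0$ it follows that

$$
\eta_k\partial_t\phi+j_k\partial_x\phi=\int_k^\infty\!dp\int_0^k\!dp'\,\chi(p)\chi(p')\left[\lambda(p)-\lambda(p')\right]\ge\frac{k^2}{8}\eta_k. \tag{18}
$$

Indeed, $\eta_k>0$ and $r_-\ge0$ imply $v>k/2$. For $p'<k/2$ we then have $\chi(p')\ge1/2$ and $\lambda(p)-\lambda(p')\ge k/2$.

After the time $t_1=2L/k$, Eq. (17) confines $\eta_k$ to $x\ge L$, where Eq. (18) applies. Take the weight

$$
\Psi=\left[\tfrac18k^2(t-t_1)-\phi-A_\infty\right]_+ . \tag{19}
$$

It vanishes at $t_1$, and $\int\Psi\eta_k$ cannot increase. Once $t>t_1+8A_\infty/k^2$, the weight is positive throughout $x\ge L$, so $\eta_k\equiv0$.

With the reflected argument, we get $|r_\pm|\le Ct^{-1/2}$ for $t\ge1$. Applying Eq. (4) to $\eta_0$ and $\tilde\eta_0$ with the weight $(|x|-C\sqrt t)_+$ confines the support to $|x|\le C\sqrt t$. Moreover,

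$$
\rho\le Ct^{-1/\delta},\qquad \int s\,dx\le CM\,(\sup\rho)^{\delta/2-1}\longrightarrow0. \tag{20}
$$

*Step 3: the limiting potential.* Measure time in units of $T$ and length in units of $\sqrt T$, and let $T\to\infty$. This leaves $\phi$ and $\int s\,dx$ unchanged. The rescaled $v$ and $s$ are locally bounded for $t>0$, and $s\to0$ in every $L^p_{\rm loc}$ with $p<\infty$. For smooth convex $g$, the pair (16) therefore differs from $(g(v),G(v))$ by terms that vanish in $L^2_{\rm loc}$.

We use two standard theorems [15]. By Murat's lemma, nonpositive distributions bounded in $W^{-1,\infty}$ are precompact in $H^{-1}_{\rm loc}$. By Tartar's theorem, a bounded sequence $v$ for which all $\partial_tg(v)+\partial_xG(v)$ are precompact in $H^{-1}_{\rm loc}$ has an almost-everywhere convergent subsequence.

Every limit is thus an entropy solution of the Burgers equation, and its potential obeys the Hopf–Lax formula from any time $t_0>0$. At $t_0$ this potential lies in $[-A_\infty,0]$, equals $-A_\infty$ at the origin, and vanishes for $|x|>C\sqrt{t_0}$. Sending $t_0\to0$ identifies the limit. Hence, uniformly in $y$,

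$$
\phi(y\sqrt t,t)\longrightarrow\min\left(0,\tfrac12|y|^2-A_\infty\right). \tag{21}
$$

*Step 4: uniform convergence of the velocity.* Step 2 has a local version. In the rescaled variables, take a space-time triangle of duration $2\epsilon$ whose sides move inward faster than all the speeds $\lambda$. Suppose that $r_-\ge0$ in the triangle and that $\phi$ varies there by at most $D$.

In Eq. (19), let $t_1$ be the base time and replace $-A_\infty$ by the minimum of $\phi$ in the triangle. Multiply the weight by the spatial distance to the triangle's complement. Equation (4) then gives $r_+\le\sqrt{8D/\epsilon}$ in the upper half of the triangle.

For $y>y_f$, Eq. (21) gives $D\to0$, so $r_\pm\to0$. For $0\le y<y_f$, Eq. (17) gives $r_+\le u:=y+C\epsilon$ in a triangle around $(y,1)$. Boost by $u$ and reflect. The new Riemann invariants are $u-r_+\ge0$ and $u-r_-$, and by Eq. (21) the new potential varies by $O(\epsilon^2)+o(1)$. Thus $u-r_-\le C\sqrt\epsilon+o(1)$. Letting $\epsilon\to0$ proves Eq. (15), for $r_\pm$ as well as for $v$.

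Beyond $|x|=y'\sqrt t$, for any $y'>y_f$, all speeds are now $o(t^{-1/2})$. As in Step 2, the support stays within $|x|\le y'\sqrt t+\text{const}$. Together with Eq. (21), this locates the edges.

*Step 5: the interior empties.* Fix $0<y_1<y_2<y_f$. After some time $t_1$, Step 4 gives $r_-\ge3x/(4t)$ in the band $y_1\le x/\sqrt t\le y_2$. Put $X=y_2\sqrt{t_1}$.

For $k>0$, apply Eq. (4) to $\tilde\eta_k$ with the weight $(x-X-4kt/3)_+$, cut off to zero across the band. The cutoff contributes nothing, because $\tilde\eta_k=0$ in the band wherever the weight is positive. The cut-off weight vanishes at $t_1$. We conclude that

$$
v\ge r_-\ge\frac{3(x-X)}{4t}\qquad\text{for }X\le x\le y_2\sqrt t,\quad t\ge t_1.
$$

For large $t_2$ and $t_2\le t\le T$, gas can therefore cross the curves $|x|=X+y_1T^{-1/4}t^{3/4}$ only outward. The mass in $|x|<y_1\sqrt T$ at time $T$ is at most the mass between these curves at time $t_2$. By Eq. (20), its upper limit as $T\to\infty$ is at most $CXt_2^{-1/\delta}$. Letting $t_2\to\infty$ completes the proof.

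Rescaling a solution released at rest shows that $A_\infty\propto M^{\delta/2}L^{1-\delta/2}$. For $\delta>2$, the late-time radius thus depends on the initial size as well as on the mass.

## III. Free evolution in arbitrary dimension

### A. Stability of the scaling solution without symmetry

Let $d\delta<2$, so that $\kappa>0$. Choose units in which the scaling solution of mass $M$ has $\xi_f=1$, and write

$$
\mathbf y=\frac{\mathbf x}{t^b},\qquad \tau=\ln t,\qquad \rho=t^{-db}n,\qquad \phi=t^\kappa\left[\tfrac b2(|\mathbf y|^2-1)+\psi\right].
$$

The scaling solution is $\psi=0$, $n=f$, where $f^\delta=\frac b2[\kappa+(1-b)|\mathbf y|^2]$ is bounded away from zero. Equation (1) becomes

$$
n_\tau+\nabla\cdot(n\nabla\psi)=0,\qquad n^\delta=f^\delta-\psi_\tau-\kappa\psi-\tfrac12|\nabla\psi|^2. \tag{22}
$$

The front conditions (2) become

$$
|\mathbf y|^2=1-2\psi/b,\qquad \psi_\tau+b\,\mathbf y\cdot\nabla\psi+|\nabla\psi|^2=0. \tag{23}
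$$

The first condition lets us fix the free boundary exactly. Set

$$
a=\sqrt{1-2\psi/b},\qquad \mathbf z=\mathbf y/a,\qquad u(\mathbf z,\tau)=\psi(\mathbf y,\tau).
$$

When $u$ is small in $C^1$, this maps the cloud invertibly onto the unit ball $B$. The single function $u$ then encodes the density, the velocity and the shape of the front. We measure it by

$$
\|u\|_N^2=\sum_{l=0}^N\|\partial_\tau^lu\|_{H^{N-l}(B)}^2 .
$$

**Result 4.** Let $d\ge1$ and $d\delta<2$, and fix $N$ sufficiently large. There are $\epsilon_0,\omega>0$ with the following property. Any smooth data at $t=1$ with mass $M$ and $\epsilon=\|u\|_N\le\epsilon_0$, compatible with the front conditions, give a global solution whose only shock is the front. It satisfies

$$
\|u\|_N\le C\epsilon\,t^{-\omega}. \tag{24}
$$

In particular, the front lies at $|\mathbf x|=R_*(t)[1+O(t^{-\omega})]$ in every direction. The scaled density and velocity at each $\mathbf z$ approach $f(\mathbf z)$ and $b\mathbf z$ uniformly at the same rate. Compatibility means that the boundary condition and its time derivatives hold initially.

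To derive the equation for $u$, use the chain rule:

$$
(\psi_\tau,\nabla_{\mathbf y}\psi)=\frac{(a\,u_\tau,\ \nabla_{\mathbf z}u)}{a+\mathbf z\cdot\nabla_{\mathbf z}a}.
$$

Because the background is $\psi=0$, this change of variables alters the equations only at quadratic order. Let $\mu=f^{1-\delta}/\delta$, $r=|\mathbf z|$ and $\partial=(\partial_\tau,\nabla_{\mathbf z})$. Equations (22) and (23) take the form

$$
\mathcal Lu:=\mu(u_{\tau\tau}+\kappa u_\tau)-\nabla\cdot(f\nabla u)=g:\partial^2u+\mathcal N_1\quad\text{in }B, \tag{25}
$$

$$
u_\tau+b\,u_r=\mathcal N_2\quad\text{on }\partial B. \tag{26}
$$

The Jacobian of $\mathbf z\mapsto\mathbf y$ is $a^{d-1}(a+\mathbf z\cdot\nabla a)$. Expanding the condition that the mass equals $M$ gives

$$
\Lambda[u]:=\int_B\mu(u_\tau+\kappa u)+\beta\oint_{\partial B}u=\int_B\mathcal N_3,\qquad \beta=\frac{f|_{\partial B}}{b}. \tag{27}
$$

The symmetric matrix $g$ and the functions $\mathcal N_i$ are smooth in $(\mathbf z,u,\partial u)$. At $u=\partial u=0$, the matrix $g$ vanishes and each $\mathcal N_i$ vanishes to second order. Nothing else about them is needed.

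Sound waves in the expanding frame are thus damped in the bulk, through $\kappa$, and at the front, through Eq. (26). The constraint (27) removes the neutral mode that changes the mass. Appendix A derives Eq. (24) from these three equations.

### B. The exponent for large initial data

For large data in several dimensions we assume an admissibility condition of Oleinik type:

$$
\nabla\nabla\phi\le\frac Kt\,\mathbb 1\qquad(t\ge1), \tag{28}
$$

in the sense of distributions. It limits the local expansion rate but allows compressive shocks of any number and strength. The solutions of Result 4 satisfy it. We have not derived it for general data.

**Result 5.** Let $\phi\le0$ initially, as for release at rest, and assume Eq. (28). Then at late times:

- If $d\delta<2$, then $ct^b\le R\le Ct^b$.
- If $d\delta=2$, then $c\sqrt t\le R\le C\sqrt t\,(\ln t)^C$.
- If $d\delta>2$, then $A(t)\to A_\infty\in(0,\infty)$, Eq. (21) holds, and $R/\sqrt t\to\sqrt{2A_\infty}$.

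Comparing $\phi(\mathbf x)$ with $\phi(\mathbf x-t\mathbf v/K)$ and using Eq. (28) gives $|\mathbf v|^2\le2KA/t$.

Next, let $\Phi\ge\phi$ solve $\partial_t\Phi+|\nabla\Phi|^2/2=0$, with Hessian at most $C/t$. Subtracting the equations shows that $e=\Phi-\phi$ obeys

$$
\partial_te+\nabla\cdot\left[\tfrac12e\,\nabla(\Phi+\phi)\right]\le\rho^\delta+\frac Ct\,e. \tag{29}
$$

The gas spreads at speed at most $\sup|\mathbf v|$. Equation (29) with $\Phi=0$, together with Eq. (4) and Gronwall's inequality, shows the same for the support of $\phi$. Combining this with Eq. (5),

$$
\sqrt{tA(t/2)}\le R(t)\le C\sqrt{tA(t)}. \tag{30}
$$

It remains to estimate $A$. On $[T,2T]$, measure time in units of $T$, potential in units of $A(2T)$, length in units of $\sqrt{TA(2T)}$, and $\rho^\delta$ in units of $A(2T)/T$. The potential, velocity and radius are then bounded independently of $T$. The mass becomes

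$$
\varepsilon=M\left[T^\kappa/A(2T)\right]^{1/(b\delta)}.
$$

Using $\phi$ as a weight in the continuity equation gives

$$
\frac d{dt}\int\rho\phi=\int\rho\left(\tfrac12|\mathbf v|^2-\rho^\delta\right),\qquad\text{so}\qquad\iint\rho^{1+\delta}\le C\varepsilon.
$$

Jensen's inequality now gives $\varepsilon\le C$, that is, $A(2T)\ge cT^\kappa$. Hölder's inequality gives $\iint\rho^\delta\le C\varepsilon^{\delta/(1+\delta)}$.

Apply Eq. (29) to $\Phi=\Phi_T$, which inherits the Lipschitz and Hessian bounds of $\phi(\cdot,T)$. We obtain $\|e\|_{L^1}\le C\varepsilon^{\delta/(1+\delta)}$ throughout the interval. Since $e$ is uniformly Lipschitz, $\sup e\le C\|e\|_{L^1}^{1/(d+1)}$. Finally, $\min\Phi_T=-A(T)$. In the original units, therefore,

$$
1-\frac{A(T)}{A(2T)}\le\frac{\sup_{T\le t\le2T}(\Phi_T-\phi)}{A(2T)}\le C\left[\frac{T^\kappa}{A(2T)}\right]^\alpha,\qquad \alpha=\frac1{b(1+\delta)(d+1)}. \tag{31}
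$$

The three cases follow by taking $T=2^l$.

If $\kappa>0$ and $A(2T)/(2T)^\kappa$ exceeds a large constant, Eq. (31) gives $A(2T)\le2^\kappa A(T)$. Hence $A(t)/t^\kappa$ is bounded above as well as below, and Eq. (30) gives the claim.

If $\kappa=0$, then $\alpha<1$, and Eq. (31) gives $A(2T)^\alpha-A(T)^\alpha\le C$. Thus $A\le C(\ln t)^{1/\alpha}$.

If $\kappa<0$, the right side of Eq. (31) is summable, so $A_\infty<\infty$. The Hopf–Lax evolution does not increase distances in the supremum norm. Summing the errors therefore gives $0\le\Phi_T-\phi\le CT^{\kappa\alpha}$ for all $t\ge T$. Directly from its definition, $\Phi_T(\mathbf y\sqrt t,t)$ tends uniformly to $\min[0,|\mathbf y|^2/2-A(T)]$. Letting $T\to\infty$ gives Eq. (21).

Equations (21) and (28) then imply $|\mathbf v|=o(t^{-1/2})$ for $|\mathbf x|\ge y'\sqrt t$, whenever $y'>\sqrt{2A_\infty}$. Hence $R\le y'\sqrt t+\text{const}$. Equation (5) supplies the matching lower bound.

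## IV. Conclusions and outlook

The vacuum expansion described by Eq. (1) changes character at $d\delta=2$. Below this value, the scaling solution of Ref. [1] extends to every dimension and attracts nearby clouds of any shape. In one dimension it attracts all expansive states, and its exponent bounds the growth of clouds with interior shocks.

Above the threshold, the law $t^b$ is impossible. In one dimension we have determined its replacement for all localized entropy solutions: the mass gathers at two fronts that advance as $t^{1/2}$, with an amplitude that depends on the initial size. Subject to Eq. (28), the same growth law holds in higher dimensions, including the three-dimensional Bose case $\delta=1$.

Several questions remain open. For $d\delta<2$ we have not proved convergence of the full profile when interior shocks are present. For $d=1$ and $\delta<1$, our lower bound $R\ge ct^b$ for such flows relies on Eq. (28). The marginal case $d\delta=2$ with $d\ge2$, which contains the unitary Fermi gas, is determined only under that assumption and up to logarithms. It would also be useful to extend the results to a fixed nonzero viscosity.

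## Appendix A: Energy estimates

Here $\|\cdot\|$ is the $L^2(B)$ norm, and $\oint$ denotes integration over $\partial B$.

*Linear estimate.* Let $w$ satisfy $\mathcal Lw=g:\partial^2w+F$ in $B$ and $w_\tau+bw_r=G$ on $\partial B$, with $g$ small in $C^1$. We construct $E[w]$, comparable to $\|w\|^2+\|\partial w\|^2$, such that

$$
\frac{dE}{d\tau}+cE+c\oint|\partial w|^2\le C\left(\|F\|^2+\oint G^2+\Lambda[w]^2\right). \tag{A1}
$$

First take $g=0$. Multiplication by $W=w_\tau+\kappa w/2$ gives

$$
\frac{dE_0}{d\tau}+\frac\kappa2\int\left(\mu w_\tau^2+f|\nabla w|^2\right)+\beta\oint w_\tau^2=\int FW+\beta\oint GW, \tag{A2}
$$

where

$$
E_0=\frac12\int\left(\mu W^2+\frac{\kappa^2}4\mu w^2+f|\nabla w|^2\right)+\frac{\kappa\beta}4\oint w^2.
$$

Multiplication by $\mathbf z\cdot\nabla w$ gives, with $\nabla_\parallel$ the tangential gradient,

$$
\frac d{d\tau}\int\mu w_\tau\,\mathbf z\cdot\nabla w+\frac12\oint\left(f|\nabla_\parallel w|^2-fw_r^2-\mu w_\tau^2\right)=\int F\,\mathbf z\cdot\nabla w+O(\|\partial w\|^2). \tag{A3}
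$$

Add a small fixed multiple $\epsilon_1$ of Eq. (A3) to Eq. (A2), and use $w_r=(G-w_\tau)/b$. The dissipation then controls both $\|\partial w\|^2$ and $\oint|\partial w|^2$, up to $C\oint G^2$.

The functional $\kappa\int\mu w+\beta\oint w$ does not vanish on nonzero constants. Poincaré's inequality and the trace inequality therefore give

$$
\|w\|^2+\oint w^2\le C\left(\|\partial w\|^2+\Lambda[w]^2\right).
$$

Young's inequality now proves Eq. (A1) for $g=0$.

For nonzero $g$, the full multiplier is $X\cdot\partial w+\kappa w/2$, with $X=(1,\epsilon_1\mathbf z)$. Use the identity

$$
(g:\partial^2w)(X\cdot\partial w)=\partial\cdot\left[(X\cdot\partial w)\,g\,\partial w-\tfrac12X\,(\partial w\cdot g\,\partial w)\right]+O\!\left(\|g\|_{C^1}|\partial w|^2\right),
$$

and integrate $w\,g:\partial^2w$ by parts once. The time derivatives change $E$ by a relative amount $O(\|g\|_{C^1})$. The remaining terms are at most $C\|g\|_{C^1}(E+\oint|\partial w|^2)$ and can be absorbed. This proves Eq. (A1).

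*Nonlinear estimate.* Take $N\ge d+4$ and suppose $\|u\|_N$ is small. Apply $\partial_\tau^l$ to Eqs. (25)–(27) for $0\le l\le N-1$. Then $w=\partial_\tau^lu$ solves the linear problem with

$$
F_l=\partial_\tau^l(g:\partial^2u)-g:\partial^2\partial_\tau^lu+\partial_\tau^l\mathcal N_1,\qquad G_l=\partial_\tau^l\mathcal N_2.
$$

Every term is at least quadratic, and each factor carries at most $N$ derivatives of $u$. At most one factor carries more than $(N+3)/2$ derivatives. Sobolev embedding bounds the other factors pointwise by $C\|u\|_N$.

With $\mathcal E=\sum_{l<N}E[\partial_\tau^lu]$, it follows that

$$
\|F_l\|+\left|\Lambda[\partial_\tau^lu]\right|\le C\|u\|_N^2,\qquad \oint G_l^2\le C\|u\|_N^2\left(\mathcal E+\sum_{i<N}\oint|\partial\partial_\tau^iu|^2\right).
$$

Summing Eq. (A1) over $l$ and absorbing the boundary terms gives

$$
\frac{d\mathcal E}{d\tau}+c\mathcal E\le C\|u\|_N^4. \tag{A4}
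$$

To recover spatial derivatives, regard the differentiated Eqs. (25) and (26) as a Neumann problem for $\nabla\cdot(f\nabla\,\cdot)$ at fixed $\tau$. For $l\le N-2$, elliptic regularity, the trace theorem and the same product bounds give

$$
\|\partial_\tau^lu\|_{H^{N-l}}\le C\left(\|\partial_\tau^{l+2}u\|_{H^{N-l-2}}+\|\partial_\tau^{l+1}u\|_{H^{N-l-1}}+\mathcal E^{1/2}+\|u\|_N^2\right).
$$

The cases $l=N$ and $l=N-1$ are controlled directly by $\mathcal E$. Descending in $l$ and absorbing the quadratic term shows that $\|u\|_N^2$ is comparable to $\mathcal E$. Equation (A4) therefore becomes

$$
\frac{d\mathcal E}{d\tau}\le-2\omega\mathcal E \tag{A5}
$$

for some $\omega>0$, as long as $\|u\|_N$ stays small.

*Continuation.* We use the standard local theory for a quasilinear wave equation with a nonlinear first-order boundary condition satisfying the uniform Lopatinskii condition [11,16]. Smooth compatible data have a unique smooth local solution. For sufficiently large $N$, it continues while $\|u\|_N$ remains bounded and both hyperbolicity and the Lopatinskii condition hold uniformly.

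At $u=0$ the Lopatinskii determinant is $\lambda+b\sqrt{\mu\lambda^2/f+|\mathbf k_\parallel|^2}$, where $\lambda$ is the Laplace variable and $\mathbf k_\parallel$ the tangential wave vector. The root has positive real part for $\mathrm{Re}\,\lambda>0$ and is extended by continuity. The determinant has no zero with $\mathrm{Re}\,\lambda\ge0$ and $(\lambda,\mathbf k_\parallel)\ne0$. Both conditions therefore hold for small $u$.

Equation (A5) keeps sufficiently small data in this region for all time. Since $\tau=\ln t$, it also gives Eq. (24).
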